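\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trc}{trc}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The kernel and image of the $\mathit{TR}$-trace for finite fundamental groups}
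\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the kernel and the image on $\pi_0$ of the trace from the $K$-theory of endomorphisms to $\TR$, for every connective ring spectrum whose $\pi_0$ is the integral group ring of a finite group. The image is described by the rationality of twisted zeta functions. The kernel is a countable sum of copies of a finite group built from Bogomolov multipliers of centralizers, and it can be nonzero. As a consequence, there are self-maps of closed manifolds whose Fuller traces all vanish but whose $K$-theory class does not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a commutative ring $\Lambda$, the characteristic polynomial is a complete additive invariant. Almkvist \cite{Al} proved that $f\mapsto\det(1-tf)$ embeds the reduced Grothendieck group of endomorphisms in $1+t\Lambda[[t]]$, and that its image consists of the rational functions.

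Campbell, Lind, Malkiewich, Ponto and Zakharevich \cite{CLMPZ} constructed the {\bf $\TR$-trace}
\[ \trc\colon \widetilde K(A;M)\longrightarrow \TR(A;M) \]
for a ring spectrum $A$ and a bimodule $M$, and identified it on $\pi_0$ in two cases. For a commutative ring it is the characteristic polynomial, so Almkvist's theorem gives its kernel and image. For $A=\bbS[\Omega X]$ and $M=\bbS[\Omega^fX]$ it takes the class $[f]$ of a self-map of a finite complex to the infinite Fuller trace, which refines the Lefschetz zeta function. In the second case the kernel and image are not determined, and \cite[\S9.3]{CLMPZ} raises the possibility that $K$-theory sees more of the dynamics than the Fuller traces do.

This paper has two aims:
\begin{itemize}
\item to determine the kernel and image of the $\TR$-trace when $\pi_0A$ is the group ring of a finite group, and
\item to decide, for such fundamental groups, when $[f]$ is a finer invariant than the Fuller trace.
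\end{itemize}

\subsection{Statement of results: The kernel and the image}
Let $G$ be a finite group. Call $(A,M)$ a {\bf $G$-pair} if $A$ and $M$ are connective and we are given isomorphisms $\pi_0A\cong\Z G$ of rings and $\pi_0M\cong\Z G$ of bimodules. The main examples are $A=M=H\Z G$, and $(\bbS[\Omega X],\bbS[\Omega^fX])$ when $f$ induces an inner automorphism of $\pi_1X=G$.

The (homological) {\bf Bogomolov multiplier} $B_0(H)$ of a group $H$ is the quotient of $H_2(H;\Z)$ by the images of $H_2$ of the abelian subgroups. Put
\[ \beta_p(G)=\bigoplus_{[g]}B_0(C_G(g))_{(p)},\qquad \beta(G)=\bigoplus_p\beta_p(G), \]
where $[g]$ runs over the conjugacy classes of elements of order prime to $p$. The group $\beta(G)$ is finite and is annihilated by $|G|$.

\begin{thm}[Theorem \ref{kernel}]\label{A}
For every $G$-pair, the kernel of $\trc\colon\widetilde K_0(A;M)\to\pi_0\TR(A;M)$ is isomorphic to a direct sum of countably infinitely many copies of $\beta(G)$. In particular the $\TR$-trace is injective on $\pi_0$ if and only if $\beta(G)=0$.
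\end{thm}

For example, $\beta(G)=0$ if the Sylow subgroups of $G$ are abelian. On the other hand $\beta(G)$ contains $B_0(G)$, which is nonzero for some groups of order $64$ \cite{CHKK} and of order $p^5$ for every odd prime $p$ \cite{HKK}.

A class $w\in\pi_0\TR(A;M)$ has ghost coordinates $g_n(w)$ in the free abelian group $\Z[\Conj G]$ on the conjugacy classes of $G$. For a character $\chi$ of $G$, set
\[ L_\chi(w)=\exp\Big(-\sum_{n\ge1}\chi(g_n(w))\frac{t^n}{n}\Big). \]
When $w=\trc[f]$ and $\chi=1$, this is the reciprocal of the Lefschetz zeta function. We call $w$ {\bf rational} if, for every irreducible $\chi$, the series $L_\chi(w)$ is a rational function whose order at each $\lambda\in\overline\Q^\times$ is divisible by the Schur index of $\chi$ over $\Q(\lambda)$.

\begin{thm}[Theorem \ref{image}]\label{B}
For every $G$-pair, the image of $\trc$ in $\pi_0\TR(A;M)$ is the group of rational classes.
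\end{thm}

Thus the description of the image in Almkvist's theorem extends to every finite group, while injectivity is obstructed by exactly $\beta(G)$.

\subsection{Statement of results: Periodic points}
Every $K$-theory class comes from a self-map, so the two theorems have dynamical consequences. Theorem \ref{B} characterizes the possible sequences of Reidemeister traces (Corollary \ref{series}), and Theorem \ref{A} gives the following.

\begin{thm}[Corollary \ref{dynamics}]\label{C}
If $\beta(G)\ne0$, there is a closed smooth manifold $X$ with $\pi_1X=G$ and a map $f\colon X\to X$, inducing the identity on $\pi_1$, such that $[f]\neq0$ in reduced $K$-theory but the infinite Fuller trace of $f$ is zero. For every $n$, this map is homotopic to one with no periodic points of period at most $n$. If $\beta(G)=0$, the Fuller trace determines the reduced class of every self-map that induces the identity on $\pi_1=G$.
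\end{thm}

Outside the setting of $G$-pairs we prove less.

\begin{thm}[Propositions \ref{twisted} and \ref{infinite}]\label{D}
For an arbitrary self-map of a connected finite complex with finite fundamental group, the kernel of the $\TR$-trace on $\pi_0$ has finite exponent. There is a finite complex with infinite fundamental group for which the kernel contains an element of infinite order.
\end{thm}

We do not determine the kernel or the image exactly when $\pi_1f$ is not inner, and we do not treat the higher homotopy groups.

\subsection{Connection to the literature}
Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP} define a characteristic element in the Witt vectors of any ring, and show that these Witt vectors are a completion of $\widetilde K_0$. Frobenius and Verschiebung operations on $\widetilde K_0$ are studied in \cite{ACM}. Sheiham \cite{Sh1} had earlier constructed, by generators and relations, a ring whose characteristic polynomial is not injective. We are not aware of a previous determination of the kernel or the image for nonabelian integral group rings. The chain-level version of $[f]$ is L\"uck's universal Lefschetz invariant \cite{Lu1}. Boyle and Schmieding \cite{BS} use $NK_1(\Z G)$ to distinguish group extensions of shifts that have the same periodic data. Their phenomenon is a different one, since it already occurs for cyclic $G$.

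Our main external input is the work of Chinburg, Pappas and Taylor \cite{CPT1,CPT2} on $K_1$ of group rings with $p$-adically complete coefficients, which extends work of Oliver \cite{Ol}. Their results show that $SK_1$ is larger for convergent than for formal power series; see also Witte \cite{Wi}. The $K$-theory of endomorphisms is governed by a ring of rational functions that is not complete, and most of our work lies in bridging that gap. The descent argument of \S\ref{sec:cong} uses operations of the kind studied by Hazewinkel \cite{Ha}, and is modeled on the use of Witt vector actions on $NK_*$ by Stienstra and Weibel \cite{We1}.

\subsection{Organization}
In \S\ref{sec:prelim} we translate the problem into algebra. In \S\ref{sec:cong} we prove that the kernel is detected modulo integers. The kernel is computed in \S\ref{sec:kernel} and the image in \S\ref{sec:image}. The applications to self-maps are in \S\ref{sec:dyn}.

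\section{Preliminaries: endomorphisms, ghost coordinates, and determinants}\label{sec:prelim}

In this section we reduce Theorems \ref{A} and \ref{B} to statements about $K_1$.

\subsection{From ring spectra to rings}
Let $\Lambda$ be a ring and $\bar M$ a bimodule. We write $E(\Lambda;\bar M)$ for the Grothendieck group of pairs $(P,f\colon P\to\bar M\otimes_\Lambda P)$ with $P$ finitely generated projective, modulo the classes $[P,0]$. When $\bar M=\Lambda$ we write $E(\Lambda)$, and we write $K_0\End(\Lambda)=K_0(\Lambda)\oplus E(\Lambda)$ for the unreduced group. Every element of $E(\Lambda)$ is a difference $[a]-[a']$ of square matrices of the same size. The next lemma is standard; compare \cite{Lu1}.

\begin{lem}\label{linear}
If $A$ and $M$ are connective, then $\widetilde K_0(A;M)\cong E(\pi_0A;\pi_0M)$.
\end{lem}

\begin{proof}
Put $\Lambda=\pi_0A$ and $\bar M=\pi_0M$. For a bounded complex $C$ of finitely generated projective modules and a chain map $f\colon C\to\bar M\otimes_\Lambda C$, let $e(C,f)=\sum(-1)^k[C_k,f_k]$. If $C$ is contractible, the cycles $Z_k$ are direct summands preserved by $f$, and the sequences $0\to Z_k\to C_k\to Z_{k-1}\to0$ show that $e=0$. If a map $C\to C'$ commutes with $f$ and $f'$ up to a chosen homotopy, the induced endomorphism of its cone is triangular in each degree, so the cone has invariant $e(C',f')-e(C,f)$. Hence $e$ is additive and homotopy invariant. Applying it to $H\Lambda\wedge_AP$ gives a homomorphism $e\colon\widetilde K_0(A;M)\to E(\Lambda;\bar M)$.

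Conversely, a projective $\Lambda$-module with an endomorphism lifts to a retract of a free $A$-module with an endomorphism, uniquely up to homotopy. By a mapping cylinder argument the class of the lift is well defined. Triangular endomorphisms have triangular lifts, so this defines a section of $e$.

The section is onto. After adding a module with the zero endomorphism, any $(P,f)$ has $P$ a finite cell module. Since $M$ is connective, $f$ is homotopic to a map preserving the skeletal filtration. The filtration quotients are shifts of free modules, and suspension acts on $K_0$ by $-1$.
\end{proof}

\subsection{Ghost coordinates}
For a $G$-pair we now identify $\widetilde K_0(A;M)$ with $E(\Z G)$. By \cite[\S8.3]{CLMPZ}, a matrix $a$ over $\Z G$ satisfies
\begin{equation}\label{ghost}
g_n(\trc[a])=\tr(a^n)\in\Z[\Conj G].
\end{equation}

\begin{lem}\label{dold}
For a $G$-pair, the ghost map is injective on $\pi_0\TR(A;M)$. Its image consists of the sequences
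\begin{equation}\label{doldeq}
r_n=\sum_{j\mid n}\ \sum_{[g]\in\Conj G} j\,b_{j,g}\,[g^{n/j}],\qquad b_{j,g}\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Let $X_n=\THH^{(n)}(A;M)$, and let $T_n$ be the homotopy limit of the $X_k^{C_k}$ for $k\le n$. By the fundamental cofiber sequence \cite{LM,KMN}, the fiber of $T_n\to T_{n-1}$ is $(X_n)_{hC_n}$, and its map to $X_n$ is the transfer. The spectrum $X_n$ is connective, and $\pi_0X_n=\Z[\Conj G]$ with trivial action. So the transfer is multiplication by $n$ on $\pi_0$, which is injective.

It follows that $\pi_1T_n\to\pi_1T_{n-1}$ is onto, so that $\pi_0\TR=\lim\pi_0T_n$. It also follows that $g_n$ maps the kernel of $\pi_0T_n\to\pi_0T_{n-1}$ isomorphically onto $n\Z[\Conj G]$. This proves injectivity.

The cyclic permutation matrix of size $j$, with one entry replaced by $g$, has $n$th ghost coordinate $j[g^{n/j}]$ if $j\mid n$, and zero otherwise. As $[g]$ varies, these classes give a basis of the kernel of $\pi_0T_j\to\pi_0T_{j-1}$. This identifies the image.
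\end{proof}

\subsection{Determinants}
For a commutative ring $k$ let $k\{t\}=(1+tk[t])^{-1}k[t]$. For a finite $k$-algebra $\Lambda$ let $\Lambda\{t\}=\Lambda\otimes_kk\{t\}$. The element $t$ lies in the Jacobson radical of $\Lambda\{t\}$, so this ring is the universal localization of $\Lambda[t]$ at the matrices congruent to $1$ modulo $t$. Write $K_1(B,t)$ for the kernel of $K_1(B)\to K_1(B/t)$.

\begin{thm}[Ranicki \cite{Ra}, Sheiham \cite{Sh1,Sh2}]\label{RS}
The rule $[a]\mapsto[1-ta]$ defines a natural isomorphism $E(\Lambda)\cong K_1(\Lambda\{t\},t)$.
\end{thm}

For an invertible matrix $u$ over a group ring, and a representation $\rho$ with character $\chi$, put $\Det(u)(\chi)=\det\rho(u)$. This is a homomorphism in each variable, and the kernel of $\Det$ on $K_1$ is denoted $SK_1$. By \eqref{ghost},
\[ L_\chi(\trc\nu)=\Det(\nu)(\chi)\qquad\text{for }\nu\in E(\Z G). \]
Moreover, if $w\in\pi_0\TR(A;M)$ has ghost coordinates \eqref{doldeq}, then
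\begin{equation}\label{unit}
L_\chi(w)=\Det(u)(\chi),\qquad u=\prod_{j,[g]}(1-gt^j)^{b_{j,g}}\in1+t\,\Z G[[t]].
\end{equation}

\begin{lem}\label{rational}
The map $\Det$ is injective on $E(\Q G)$. Its image consists of the Galois-equivariant families $(L_\chi)$ of rational functions such that $L_\chi(0)=1$ and the order of $L_\chi$ at each $\lambda\in\overline\Q^\times$ is divisible by the Schur index of $\chi$ over $\Q(\lambda)$.
\end{lem}

\begin{proof}
The group $E(\Q G)$ is free on the simple $\Q G[x]$-modules with $x\ne0$. These are the simple $\Q(\lambda)G$-modules with $x$ acting as $\lambda^{-1}$, so they correspond to Galois orbits of pairs $(\chi,\lambda)$. Over $\overline\Q$, such a module is the sum of the members of its orbit, each with multiplicity the Schur index of $\chi$ over $\Q(\lambda)$.
\end{proof}

Characters separate conjugacy classes, so Lemmas \ref{dold} and \ref{rational} give the following.

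\begin{cor}\label{N}
For a $G$-pair, the kernel of $\trc$ is $N(G)=\ker\big(E(\Z G)\to E(\Q G)\big)$.
\end{cor}

\section{A congruence theorem for endomorphisms}\label{sec:cong}

The goal of this section is the following result.

\begin{thm}\label{cong}
If $\nu\in N(G)$ maps to zero in $E((\Z/n)G)$ for every $n\ge1$, then $\nu=0$.
\end{thm}

When $\Q G$ is a product of matrix algebras over fields, this follows from Gaussian elimination. In general we represent $\nu$ by finite modules, and use them to write $\nu$ as a transfer from a splitting ring.

\subsection{The split case}

\begin{lem}\label{split}
Let $\Lambda$ be a $\Z$-order in a product $\prod M_{r_i}(K_i)$ of matrix algebras over number fields. If $\nu\in E(\Lambda)$ maps to zero in $E(\Lambda\otimes\Q)$ and in every $E(\Lambda/n)$, then $\nu=0$.
\end{lem}

\begin{proof}
Let $\cM=\prod M_{r_i}(\cO_{K_i})$. Choose an integer $c\geq 1$ with $c\cM\subset\Lambda$ and $c\Lambda\subset\cM$. Put $n=c^3$ and $B=\Lambda\{t\}$, and represent $\nu$ by an invertible matrix $u$ over $B$ with $u(0)=1$.

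After stabilizing, $u$ is a product of elementary matrices modulo $n$. Lifting these and dividing, we get a representative $u'\equiv1\bmod n$. Then $u'u'(0)^{-1}$ is a representative congruent to $1$ modulo $nt$. Since $ntB$ lies in the radical, row reduction shows that $\nu$ is represented by an element of
\[ 1+ntB\ \subset\ U=1+c^2t\cM\{t\}\ \subset\ B^\times. \]

By Gaussian elimination, $U$ is generated by the elements $1+ze_{jk}$, where $e_{jk}$ is a matrix unit in the $i$th factor and $z\in c^2t\cO_{K_i}\{t\}$. We apply the identity $[1+ab]=[1+ba]$ in $K_1(B)$ with $a=ce_{j1}$ and $b=c^{-1}ze_{1k}$, both of which lie in $B$. It shows that $[1+ze_{jk}]$ is trivial for $j\ne k$ and equals $[1+ze_{11}]$ for $j=k$. Hence the homomorphism $U\to K_1(B)$ factors through the determinants of the components. For our representative these are all $1$, because $\nu$ vanishes rationally.
\end{proof}

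\subsection{Finite modules}
For a ring $\Lambda$ that is free of finite rank over $\Z$, let $\cH(\Lambda)$ be the exact category of $\Lambda[x]$-modules that are finitely generated over $\Z$ and of finite projective dimension over $\Lambda$. Such a module is killed by a monic $h\in\Z[x]$, so it is a quotient of a sum of copies of $\Lambda[x]/(h)$. The resolution theorem therefore gives $K_0\cH(\Lambda)=K_0\End(\Lambda)$.

\begin{lem}\label{finite}
Let $a,a'$ be matrices of the same size with $[a]-[a']\in N(G)$. Then $[a]-[a']=[C]-[C']$ in $K_0\cH(\Z G)$ for some finite modules $C$ and $C'$.
\end{lem}

\begin{proof}
Let $T\subset K_0\cH(\Z G)$ be generated by the finite modules. Let $\mathcal I$ be the category of finite-dimensional $\Q G[x]$-modules on which $x$ is integral over $\Z$. Let $\mathcal L\subset\mathcal I$ consist of the modules isomorphic to $P_\Q$ for some $P\in\cH(\Z G)$ that is projective over $\Z G$.

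If $P_\Q\cong Q_\Q$, a multiple of the isomorphism embeds $P$ in $Q$ with finite cokernel, so $[P]\equiv[Q]\bmod T$. An extension of $Q_\Q$ by $P_\Q$ splits over $\Q G$, and for suitable $n$ the lattice $n^{-1}P\oplus Q$ is stable under $x$. Thus $\mathcal L$ is closed under extensions, and $[P_\Q]\mapsto[P]$ defines a homomorphism $K_0\mathcal L\to K_0\cH(\Z G)/T$.

Each $V\in\mathcal I$ contains an $x$-stable lattice $L$. By averaging, $V$ is a summand of $(\Z G\otimes_\Z L)_\Q$. So $\mathcal L$ is cofinal in $\mathcal I$, and $K_0\mathcal L\to K_0\mathcal I$ is injective \cite[II.7.2]{We2}. The map $K_0\mathcal I\to K_0\End(\Q G)$ is also injective, since both groups are free on their simple modules. Hence $[a]-[a']$ vanishes in $K_0\mathcal L$, and so it lies in $T$.
\end{proof}

\begin{lem}\label{teich}
A finite module $C\in\cH(\Z G)$ has class zero in $E(\Z G)$ in each of the following cases:
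\begin{enumerate}
\item the order of $C$ is prime to $|G|$;
\item $C$ is a $p$-group, and $x^q=x$ on $C$ for some power $q>1$ of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
A module with $x=0$ has class zero, since it has a projective resolution with $x=0$.

(1) By filtering, we may assume that $C$ is killed by a prime $\ell\nmid|G|$. It is then projective over $\F_\ell G$, and after adding a module with $x=0$ it is free. Lifting the matrix of $x$ to $\Z G$ gives an exact sequence $0\to P\xrightarrow{\ell}P\to C\to0$ in $\cH(\Z G)$.

(2) The polynomial $x^q-x$ is separable modulo $p$. So we may assume that either $x=0$, or $C$ is a module over $Z=\Z[\zeta]$ with $x=\zeta$ a root of unity of order prime to $p$. Since $Z$ is unramified at $p$, the $ZG$-module $C$ is a summand of $Z\otimes_\Z C$. It therefore has a finite resolution by finitely generated projective $ZG$-modules $P_i$.

By Swan's theorem \cite{Sw}, each $P_i$ embeds in a free $ZG$-module $F_i$ with finite index prime to $|G|$. By (1), $[P_i]=[F_i]$ in $E(\Z G)$. The alternating sum of the ranks of the $F_i$ is zero because $C$ is finite.
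\end{proof}

\subsection{Descent from a splitting ring}

\begin{proof}[Proof of Theorem \ref{cong}]
Write $\nu=[a]-[a']=[C]-[C']$ as in Lemma \ref{finite}. As an element of the unreduced group, it vanishes over $\Q G$ and over every $(\Z/n)G$. Let $S$ be the image of $\Z[x]$ in the endomorphisms of $C\oplus C'$. This is a finite ring, which we may assume is nonzero. Let $\mathfrak n$ be its nilradical. Taking Teichm\"uller representatives gives $y\in S$ with $y\equiv x\bmod\mathfrak n$ whose $p$-components satisfy equations $y^q=y$. By Lemma \ref{teich},
\begin{equation}\label{ss}
[C,y]=[C',y]=0\quad\text{in }E(\Z G).
\end{equation}

\emph{The splitting ring.} Choose a monic integer polynomial of degree $2|G|\varphi(|G|)$ that has no real roots and is irreducible modulo every prime dividing $|G||S|$. Let $\cO$ be the ring generated by one of its roots.

A simple factor of $\Q G$ has center $K\subset\Q(\zeta_{|G|})$ and index dividing $|G|$. It is split at all finite places not dividing $|G|$. The algebra $K\otimes\cO$ is totally complex, and its local degrees over $K$ at the places dividing $|G|$ are multiples of $|G|$. By the Albert--Brauer--Hasse--Noether theorem, $\cO G$ is an order to which Lemma \ref{split} applies.

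\emph{A norm equation.} The ring $S'=S\otimes\cO$ is finite \'etale over $S$, so its trace is surjective. The norm
\[ 1+t\mathfrak nS'\{t\}\longrightarrow1+t\mathfrak nS\{t\} \]
induces the trace on the quotients of the $\mathfrak n$-adic filtration, so it is surjective too. Thus $(1-xt)/(1-yt)$ is the norm of a quotient of two polynomials in $1+tS'[t]$. Lift these polynomials to $\cO[x][t]$, and write them as $\det(1-tb_1)$ and $\det(1-tb_2)$, with $b_i$ a matrix of size $r_i$ over $\cO[x]$. Regard $b_i$ as an endomorphism of the free $S$-module $(S')^{r_i}$. Almkvist's theorem gives
\begin{equation}\label{norm}
[(S')^{r_1},b_1]-[(S')^{r_2},b_2]=[S,x]-[S,y]\quad\text{in }E(S).
\end{equation}

\emph{The transfer.} The exact functors $(P,f)\mapsto((\cO\otimes P)^{r_i},b_i(f))$ are natural in the ring $\Lambda$. Their difference is a natural homomorphism
\[ \Theta\colon K_0\End(\Lambda)\longrightarrow E(\cO\otimes\Lambda). \]
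By naturality, $\Theta\nu$ vanishes rationally and modulo every $n$. So $\Theta\nu=0$ by Lemma \ref{split}.

On the other hand, the same functors are exact on $\cH(\Z G)$, so we may evaluate them on $C$. The exact functor $Y\mapsto Y\otimes_SC$, with the endomorphism coming from $Y$, defines a homomorphism $E(S)\to E(\Z G)$. It carries the left side of \eqref{norm} to the restriction of scalars of $\Theta[C]$. It carries the right side to $[C,x]-[C,y]$, which is $[C]$ by \eqref{ss}. The same holds for $C'$. Hence $\nu$ is the restriction of scalars of $\Theta\nu$, and $\nu=0$.
\end{proof}

\section{The kernel of the $\TR$-trace}\label{sec:kernel}

In this section we express $N(G)$ in terms of $p$-adically complete rings, and then compute it.

\subsection{Passage to completions}
Let $\cR=\Z\{t\}$, and let $\cR_p$ be its $p$-adic completion. This is a regular local ring with maximal ideal $(p,t)$. We have $\cR_p/p^k=(\Z/p^k)\{t\}$ and $\cR_p/p=\F_p[t]_{(t)}$, and $\cR_p$ embeds in $\Z_p[[t]]$.

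Let $\mathbf H_p$ be the category of finitely presented $p$-power torsion $\cR G$-modules of projective dimension at most one. Replacing $\cR$ by $\cR_p$ gives an equivalent category, and there are compatible exact localization sequences \cite[V.7.1, V.7.5]{We2}
\begin{gather}
K_1\mathbf H_p\to K_1(\cS G)\to K_1(\cS[1/p]G)\to K_0\mathbf H_p\qquad(\cS=\cR\text{ or }\cR_p),\label{loc1}\\
K_1(\cR G)\to K_1(\Q\otimes\cR G)\to\textstyle\bigoplus_pK_0\mathbf H_p.\label{loc2}
\end{gather}

Fix a maximal order $\cM$ in $\Q G$ containing $\Z G$. The next lemma adapts the classical proof that $SK_1$ of a $p$-adic division algebra vanishes.

\begin{lem}\label{NM}
If $u\in K_1(\cM\otimes\cR_p)$ has $\Det(u)=1$, then $u$ maps to zero in $K_1(\cR_p[1/p]G)$.
\end{lem}

\begin{proof}
By Morita invariance we may replace $\cM\otimes\Z_p$ by the maximal order $\cO_D$ in a division algebra $D$ of index $m$ over a $p$-adic field $K$. It is generated by the integers $\cO_L$ of the unramified extension of degree $m$, together with a uniformizer $\pi$. Here $\pi^m\in K$, and conjugation by $\pi$ induces a generator $\sigma$ of $\mathrm{Gal}(L/K)$. The rings $\cB=\cO_D\otimes_{\Z_p}\cR_p$ and $\cB_0=\cO_L\otimes_{\Z_p}\cR_p$ are local and $p$-adically complete.

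We claim that $K_1(\cB)$ is generated by $\cB_0^\times$. It is generated by $\cB^\times$, and $\cB_0$ surjects onto $\cB/\pi$. So it suffices to treat a unit $z\equiv\omega\bmod\pi$, where $\omega\in\cO_L$ is a root of unity generating the residue field. Suppose that $z\equiv d+c\pi^j\bmod\pi^{j+1}$ with $c,d\in\cB_0$ and $j\geq1$. If $m\mid j$, absorb $c\pi^j$ into $d$. Otherwise, conjugation by $1+b\pi^j$ adds $b(\sigma^j\omega-\omega)\pi^j$ to $z$ modulo $\pi^{j+1}$. Since $\sigma^j\omega-\omega$ is a unit, we can choose $b\in\cB_0$ to cancel $c\pi^j$. In the limit, $z$ is conjugate to an element of $\cB_0$. This proves the claim.

So $u=[d]$ with $d\in\cB_0^\times$, and $\Det(u)=1$ says that $d$ has norm $1$. Hilbert's Theorem 90 for local rings gives $d=\sigma(c)c^{-1}=\pi c\pi^{-1}c^{-1}$ with $c\in\cB_0^\times$. This is a commutator in $\cB[1/p]^\times$.
\end{proof}

Write $SK_1(\cR_pG,t)$ for the kernel of the split surjection $SK_1(\cR_pG)\to SK_1(\Z_pG)$.

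\begin{prop}\label{localglobal}
The map $N(G)\to\prod_pSK_1(\cR_pG,t)$ is injective, and its image contains the direct sum.
\end{prop}

\begin{proof}
A class that vanishes over every $\cR_p$ vanishes in every $E((\Z/p^k)G)$, by Theorem \ref{RS}. So it is zero by Theorem \ref{cong} and the Chinese remainder theorem.

Let $s\in SK_1(\cR_pG,t)$. By Lemma \ref{NM} and \eqref{loc1}, $s$ comes from $K_1\mathbf H_p$. It therefore lifts to a class $\nu_0\in K_1(\cR G)$ that vanishes over $\cR[1/p]$. Subtracting the value of $\nu_0$ at $t=0$ gives a class $\nu\in K_1(\cR G,t)$ with the same two properties. Since $\nu$ vanishes over $\cR[1/p]$, it lies in $N(G)$ and vanishes over $\cR_\ell$ for all $\ell\ne p$.
\end{proof}

\subsection{Bogomolov multipliers}
Let $G_r$ be the set of elements of $G$ of order prime to $p$, with $G$ acting by conjugation. Let $\overline H_2(G,\cS[G_r])$ be the quotient of $H_2(G,\cS[G_r])$ by the images of $H_2(H,\cS[H_r])$ for the abelian subgroups $H$.

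\begin{thm}[{\cite[Theorem 1.7]{CPT2}}]\label{CPT}
Let $\cS$ be a $p$-adically complete normal Noetherian domain of characteristic zero and finite Krull dimension, with $p\cS$ prime. Suppose that $\cS$ has a Frobenius lift $F$ with $\cS/(1-F)\cS$ torsion free, and that $SK_1(\cS\otimes_{\Z_p}\cO)=0$ for every finite unramified extension $\cO$ of $\Z_p$. Then there is a natural isomorphism
\[ SK_1(\cS G)\cong\overline H_2(G,\cS[G_r])_\Phi, \]
where the coinvariants are taken for $\Phi(sg)=F(s)g^p$.
\end{thm}

\begin{thm}\label{kernel}
There are isomorphisms
\[ N(G)\cong\bigoplus_p\big(\beta_p(G)\otimes t\cR_p\big)_\Phi\cong\bigoplus_{\mathbb N}\beta(G). \]
\end{thm}

\begin{proof}
Theorem \ref{CPT} applies to $\Z_p$, and to $\cR_p$ with $F(t)=t^p$. Indeed, the rings $\cR_p\otimes\cO$ are local, so their $SK_1$ vanishes. If $(1-F)s=ps'$, then $s\equiv s^p\bmod p$, so $s=n+ps''$ with $n\in\Z$. Then $s'=(1-F)s''$, which proves torsion freeness.

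By Shapiro's lemma, $\overline H_2(G,\cS[G_r])=\beta_p(G)\otimes\cS$. The map $g\mapsto g^p$ is a bijection of $G_r$ and of each $H_r$, so $\Phi=\psi\otimes F$ for an automorphism $\psi$ of $\beta_p(G)$. The splitting $\cR_p=\Z_p\oplus t\cR_p$ is preserved by $F$. Hence
\[ SK_1(\cR_pG,t)\cong(\beta_p(G)\otimes t\cR_p)_\Phi. \]
This vanishes for $p\nmid|G|$, so Proposition \ref{localglobal} gives the first isomorphism.

For the second, let $V=t\F_p[t]_{(t)}$. Let $V_d\subset V$ consist of the functions whose poles on $\mathbb P^1$ all have order at most $d$. Then $V_0=0$, and $Fv\in V_d$ implies $v\in V_{\lfloor d/p\rfloor}$. Choose a subspace $U\subset V$ such that
\[ V_d=(U\cap V_d)\oplus(FV\cap V_d)\quad\text{for all }d. \]
Induction on $d$ and the injectivity of $F$ show that $V=\bigoplus_{i\ge0}F^iU$. The dimension of $U$ is countably infinite, since the $t^j$ with $p\nmid j$ are independent modulo $FV$.

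Lift a basis of $U$ to elements $e_j\in t\cR_p$. The $F^ie_j$ then form a basis of $t\cR_p/p^k$ over $\Z/p^k$ for every $k$. So $\beta_p(G)\otimes t\cR_p$ is a direct sum of copies of $\beta_p(G)$ indexed by the pairs $(i,j)$, and $\Phi$ maps the copy $(i,j)$ isomorphically to the copy $(i+1,j)$. The coinvariants consist of one copy for each $j$.
\end{proof}

Together with Corollary \ref{N}, this proves Theorem \ref{A}.

\section{The image of the $\TR$-trace}\label{sec:image}

\subsection{Rational classes lift}
The proof of Theorem \ref{B} rests on the following local statement, whose proof we defer to \S\ref{sec:tech}.

\begin{prop}\label{fatou}
Let $u\in1+t\,\Z_p[[t]]G$. If every value of $\Det(u)$ lies in $\Z_p[\zeta_{|G|}]\otimes_{\Z_p}\cR_p$, then $\Det(u)\in\Det K_1(\cR_pG)$.
\end{prop}

\begin{thm}\label{image}
For a $G$-pair, a class $w\in\pi_0\TR(A;M)$ is in the image of $\trc$ if and only if it is rational.
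\end{thm}

\begin{proof}
Classes in the image are rational by Lemma \ref{rational}. Conversely, let $w$ be rational. The same lemma gives $v\in E(\Q G)$ with $\Det(v)(\chi)=L_\chi(w)$ for all $\chi$.

By \eqref{unit}, the coefficients of $L_\chi(w)^{\pm1}$ are algebraic integers. So $L_\chi(w)$ has no zeros or poles in the open unit disc at any finite place. Therefore $v$ is a combination of simple modules on which $x$ is integral. Each of these contains an $\cM[x]$-stable lattice, which is projective over the hereditary ring $\cM$. Thus $v$ lifts to a class $v'\in E(\cM)=K_1(\cM\otimes\cR,t)$.

Fix a prime $p$. The unit $u$ of \eqref{unit} has $\Det(u)=\Det(v')$, so Proposition \ref{fatou} gives $u_p\in K_1(\cR_pG)$ with $\Det(u_p)=\Det(v')$. By Lemma \ref{NM}, $u_p$ and $v'$ agree in $K_1(\cR_p[1/p]G)$. By \eqref{loc1}, the boundary of $v'$ in $K_0\mathbf H_p$ is zero.

This holds for all $p$, so \eqref{loc2} gives $\nu\in K_1(\cR G)$ with $\Det(\nu)=\Det(v')$. Subtracting the value at $t=0$, which has trivial determinant, we may take $\nu\in E(\Z G)$. Then $\trc\nu$ and $w$ have the same ghost coordinates, so they are equal by Lemma \ref{dold}.
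\end{proof}

\subsection{The technical proof}\label{sec:tech}
We use two results of Chinburg, Pappas and Taylor. Let $\cS$ be a $p$-adically complete domain of characteristic zero with a Frobenius lift $F$. For a $p$-group $P$, let $\mathcal A(\cS)$ be the kernel of $\cS P\to\cS[P^{\mathrm{ab}}]$. Let $\mathcal C(\cS)$ be the kernel of $\cS[\Conj P]\to\cS[P^{\mathrm{ab}}]$. Define $\Phi(s[g])=F(s)[g^p]$.

\begin{enumerate}
\item[(I)] \cite[Theorems 1.4(a) and 3.5]{CPT1} The group logarithm $\Gamma(u)=(p-\Phi)\tr\log u$ induces an isomorphism $\Det(1+\mathcal A(\cS))\cong p\,\mathcal C(\cS)$.
\item[(II)] \cite[Theorem 1.5]{CPT1} Suppose that $\cS\subset\cS'$ are normal Noetherian rings of this kind, and that $\cS'$ is a finite free Galois extension with group $\Delta$ and surjective trace. Then $(\Det K_1(\cS'G))^\Delta=\Det K_1(\cS G)$ for every finite group $G$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{fatou}]
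Let $\cO'=\Z_p[\zeta_{|G|}]$, with uniformizer $\pi$ and residue field $k$. Let $\cO\subset\cO'$ be the maximal unramified subring. Put
\[ \cS_1=\cO\otimes_{\Z_p}\cR_p,\qquad\cS_2=\cO[[t]],\qquad\cS'=\cO'\otimes_{\Z_p}\cR_p. \]
Since $k[t]_{(t)}\to k[[t]]$ is injective, we have
\begin{equation}\label{sat}
\cS_2\cap\cS'[1/p]=\cS_1,\qquad\pi\cO'[[t]]\cap\cS'=\pi\cS'.
\end{equation}
For $H\le G$, let $D_i(H)=\Det K_1(\cS_iH,t)=\Det(1+t\cS_iH)$. Let $D(H)\subset D_2(H)$ be the subgroup of elements whose values all lie in $\cS'$. It contains $D_1(H)$.

We will show that $D(G)=D_1(G)$. This suffices, because the given $\Det(u)$ lies in $D(G)$ and is fixed by $\mathrm{Gal}(\cO/\Z_p)$, so (II) applies to $\cR_p\subset\cS_1$.

\emph{Step 1: $D(P)=D_1(P)$ for a $p$-subgroup $P$.}
Let $\delta=\Det(u)\in D(P)$ with $u\in1+t\cS_2P$. By Fourier inversion and \eqref{sat}, the image of $u$ in $\cS_2[P^{\mathrm{ab}}]$ has coefficients in $\cS_1$. Dividing by a lift of this image to $1+t\cS_1P$, we may assume that $u\in1+\mathcal A(\cS_2)$.

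Then $\delta(\chi)\equiv1\bmod\pi$, so $\delta(\chi)\in1+\pi\cS'$ by \eqref{sat}. Hence $\chi(\tr\log u)=\log\delta(\chi)$ lies in $\cS'[1/p]$ for every $\chi$. It follows that $\tr\log u$ has coefficients in $\cS_1[1/p]$, and so does $\Gamma(u)$. By (I) for $\cS_2$ and \eqref{sat}, $\Gamma(u)\in p\,\mathcal C(\cS_1)$.

By (I) for $\cS_1$, we have $\Gamma(u)=\Gamma(u')$ for some $u'\in1+\mathcal A(\cS_1)$. By the injectivity in (I) for $\cS_2$, we get $\delta=\Det(u')$. Since $\delta$ is trivial at $t=0$, we may replace $u'$ by $u'u'(0)^{-1}$. Thus $\delta\in D_1(P)$.

\emph{Step 2: $D(G)/D_1(G)$ is killed by an integer prime to $p$.}
The field $\cO[1/p]$ contains the roots of unity of order the prime-to-$p$ part of $|G|$. So Witt's induction theorem \cite[\S12.6]{Se} gives an integer $n$ prime to $p$ and a relation
\[ n\cdot1_G=\sum_i\Ind_{H_i}^G\theta_i. \]
Here $H_i=C_i\times P_i$, with $C_i$ cyclic of order prime to $p$ and $P_i$ a $p$-group, and $\theta_i$ is the character of a difference of $\cO H_i$-lattices.

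For $\delta\in D(G)$ put $\delta_i(\chi)=\delta(\Ind_{H_i}^G(\theta_i\chi))$. This is the determinant of a class obtained by restricting to $H_i$ and tensoring with lattices, so $\delta_i\in D(H_i)$. The ring $\cO H_i$ is a product of copies of $\cO P_i$, so $\delta_i\in D_1(H_i)$ by Step 1. By the projection formula, $\delta^n=\prod_i\delta_i\circ\Res_{H_i}$. This is the determinant of a sum of induced classes, so it lies in $D_1(G)$.

\emph{Step 3: $D(G)/D_1(G)$ is $p$-power torsion.}
Let $\delta=\Det(u)\in D(G)$. The field $k$ is a splitting field for $G$. For a simple $kG$-module $V$, let $\delta_V\in1+tk[[t]]$ be the determinant of $u$ on $V$. The reduction of $\delta(\chi)$ modulo $\pi$ is the product of the $\delta_V$ over the composition factors of the reduction of $\chi$. The decomposition map is surjective \cite[\S16.1]{Se}, so every $\delta_V$ lies in $k[t]_{(t)}$.

The map $\cS_1G\to\prod_V\End_k(V)\otimes k[t]_{(t)}$ is onto, so some element of $1+t\cS_1G$ has the same determinants $\delta_V$. Dividing by it, we may assume that $\delta$ takes values in $1+\pi t\cS'$. For any $j$, some power $\delta^{p^m}$ then takes values in $1+p^jt\cS'$. Let $e_\chi$ be the primitive central idempotents, and take roots by the binomial series. For large $j$, the central element
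\[ z=\sum_\chi\big(\delta(\chi)^{p^m}\big)^{1/\chi(1)}e_\chi \]
lies in $1+t\cS'G$. It is invariant under $\mathrm{Gal}(\cO'/\cO)$, so it lies in $1+t\cS_1G$. Finally, $\Det(z)=\delta^{p^m}$.

Steps 2 and 3 together give $D(G)=D_1(G)$.
\end{proof}

\section{Self-maps, Reidemeister series, and periodic points}\label{sec:dyn}

Let $f$ be a based self-map of a connected finite complex $X$. Under Lemma \ref{linear}, the class $[f]$ of \cite{CLMPZ} becomes $\sum(-1)^k[C_k(\widetilde X),\widetilde f_k]$. By \cite[\S\S9.2--9.3]{CLMPZ}, $\trc[f]$ is the infinite Fuller trace, and its ghost coordinates are the Reidemeister traces $R(f^n)$.

\subsection{Realization}
The first half of the following proof is a familiar construction; compare \cite{Lu1}.

\begin{prop}\label{realize}
Let $G$ be finitely presented. Every $\nu\in E(\Z G)$ is the class of a self-map of a closed smooth manifold of dimension at least $3$, with fundamental group $G$, that induces the identity on $\pi_1$.
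\end{prop}

\begin{proof}
Let $Y$ be a finite $2$-complex with $\pi_1Y=G$. Write $\nu-[\mathrm{id}_Y]=[a]-[b]$, with $a$ and $b$ matrices of size $r$. Let $Y'=Y\vee\bigvee^rS^4\vee\bigvee^rS^3$. Let $h\colon Y'\to Y'$ be the identity on $Y$, and let it act on the spheres by $a$ and $b$, using the action of $\pi_1$ on $\pi_4$ and $\pi_3$. Then $[h]=\nu$.

Let $X$ be the boundary of a smooth regular neighborhood of a simplicial model of $Y'$ in a Euclidean space of large dimension. By general position there are maps $i\colon Y'\to X$ and $q\colon X\to Y'$, inducing isomorphisms on $\pi_1$, with $qi\simeq\mathrm{id}$. Put $f=ihq$. Up to chain homotopy, $\widetilde f$ is the direct sum of $\widetilde h$ and a zero endomorphism. So $[f]=\nu$.
\end{proof}

Combining this with Lemma \ref{dold} and Theorem \ref{image} identifies the possible Reidemeister series.

\begin{cor}\label{series}
Let $G$ be finite. A sequence $(r_n)$ in $\Z[\Conj G]$ has the form $(R(f^n))$, for a self-map $f$ of a closed manifold inducing the identity on $\pi_1=G$, if and only if it has the form \eqref{doldeq} and the corresponding class in $\pi_0\TR$ is rational.
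\end{cor}

\begin{cor}\label{dynamics}
Let $G$ be finite. Every $\nu\in N(G)$ is the class of a self-map $f$ of a closed smooth manifold whose infinite Fuller trace vanishes. For each $n$, the map $f$ is homotopic to a map with no periodic points of period at most $n$.
\end{cor}

\begin{proof}
Apply Proposition \ref{realize} and Corollary \ref{N}. On a compact manifold of dimension at least $3$, the vanishing of the $m$th Fuller trace implies that $f$ is homotopic to a map whose $m$th iterate has no fixed points. This is \cite[Corollary 1.3]{MP}, which builds on a theorem of Jezierski. Take $m=n!$.
\end{proof}

Theorem \ref{C} follows from this corollary and Theorem \ref{A}.

\subsection{Arbitrary endomorphisms of the fundamental group}
Let $\alpha$ be an endomorphism of a finite group $G$. It restricts to an automorphism of $G_\infty=\bigcap_k\alpha^k(G)$. Let $m$ be the order of that automorphism.

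\begin{prop}\label{twisted}
If $f$ induces $\alpha$ on $\pi_1X=G$, then the kernel of the $\TR$-trace on $\widetilde K_0(\bbS[\Omega X];\bbS[\Omega^fX])$ is annihilated by $m^2|G|$.
\end{prop}

\begin{proof}
By Lemma \ref{linear}, the source is the reduced Grothendieck group $E(G,\alpha)$ of $\alpha$-semilinear endomorphisms of projective $\Z G$-modules. It suffices to bound the exponent of the subgroup $N(G,\alpha)$ on which the traces of all iterates vanish.

Suppose that $a\colon Q\to P$ is linear and $b\colon P\to Q$ is semilinear. Then $[P,ab]=[Q,ba]$. To see this, filter the endomorphism $(v,w)\mapsto(abv,bv)$ of $P\oplus Q$, first by $0\oplus Q$ and then by the graph of $a$. Every semilinear endomorphism of $P$ factors in this way through the module $\alpha_!P$ obtained by extension of scalars. Hence $\alpha_!$ is the identity of $E(G,\alpha)$.

It follows that extension of scalars along $G\to\alpha(G)$ embeds $N(G,\alpha)$ in $N(\alpha(G),\alpha)$. Iterating, we may assume that $G=G_\infty$.

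Let $G'=G\rtimes\langle c\rangle$, where $c$ has order $m$ and $cgc^{-1}=\alpha(g)$. Define $j\colon E(G,\alpha)\to E(\Z G')$ by sending $(P,h)$ to $\Z G'\otimes_{\Z G}P$ with the endomorphism $g\otimes v\mapsto gc^{-1}\otimes h(v)$. The trace of its $n$th iterate is the image of $\tr(h^n)$ under $g\mapsto c^{-n}g$. So $j$ maps $N(G,\alpha)$ into $N(G')$.

Define $\rho$ in the other direction by $(Q,h)\mapsto(Q,ch)$, with $Q$ restricted to $G$. The decomposition $\Z G'\otimes_{\Z G}P=\bigoplus_ic^i\otimes P$ gives
\[ \rho j=\sum_{i=0}^{m-1}\alpha_!^i=m. \]
By Theorem \ref{kernel}, $N(G')$ is annihilated by $|G'|=m|G|$. The result follows.
\end{proof}

The obstacle to an exact answer by our method lies in \S\ref{sec:cong}. The algebra $\Q[G_\infty\rtimes_\alpha\Z]$ need not be split by any extension of the constant field.

\subsection{Infinite fundamental groups}

\begin{prop}\label{infinite}
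There is a connected finite complex $X$ for which the kernel of $\widetilde K_0(\bbS[\Omega X];\bbS[\Omega X])\to\pi_0\TR(\bbS[\Omega X])$ contains an element of infinite order.
\end{prop}

\begin{proof}
Let $H=\Q\rtimes\langle s\rangle$, with the elements of $\Q$ written as $u^q$ and with $su^qs^{-1}=u^{2q}$. By Higman's embedding theorem, $H$ is a subgroup of a finitely presented group $G=\pi_1X$. Put $a=(1-u)s\in\Z G$.

The element $a^n$ is a combination of the $u^qs^n$ whose coefficients sum to zero. Each $u^qs^n$ is conjugate to $s^n$, because $1-2^n$ is invertible in $\Q$. So $\tr(a^n)=0$ for all $n$. The ghost map of a spherical group ring is injective on $\pi_0$ \cite[\S9.2]{CLMPZ}, and therefore $\trc[a]=0$.

Let $\mathcal N$ be the group von Neumann algebra of $G$. L\"uck's dimension function is additive in exact sequences and continuous for directed unions \cite[Theorem 6.7]{Lu2}. Hence
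\[ (P,h)\longmapsto\dim_{\mathcal N}\operatorname{colim}\big(\mathcal N\otimes_{\Z G}P\xrightarrow{h}\mathcal N\otimes_{\Z G}P\xrightarrow{h}\cdots\big) \]
defines a homomorphism $E(\Z G)\to\mathbb R$. Since $u$ has infinite order, multiplication by $a$ is injective on $\mathcal N$. The colimit for $a$ is then an increasing union of free modules of rank one, so $[a]$ maps to $1$.
\end{proof}

\begin{thebibliography}{CLMPZ}

\bibitem[ACM+]{ACM} S. Agarwal, J. Campbell, D. Manco, K. Ponto, and Z. Sun, \emph{Frobenius and Verschiebung for $K$-theory of endomorphisms}, arXiv:2507.05956.

\bibitem[Al]{Al} G. Almkvist, \emph{The Grothendieck ring of the category of endomorphisms}, J. Algebra 28 (1974), 375--388.

\bibitem[BS]{BS} M. Boyle and S. Schmieding, \emph{Finite group extensions of shifts of finite type: $K$-theory, Parry and Liv\v{s}ic}, arXiv:1503.02050.

\bibitem[CLMPZ]{CLMPZ} J. A. Campbell, J. A. Lind, C. Malkiewich, K. Ponto, and I. Zakharevich, \emph{$K$-theory of endomorphisms, the $\mathit{TR}$-trace, and zeta functions}, arXiv:2005.04334.

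\bibitem[CPT1]{CPT1} T. Chinburg, G. Pappas, and M. J. Taylor, \emph{$K_1$ of a $p$-adic group ring I. The determinantal image}, arXiv:0904.2563.

\bibitem[CPT2]{CPT2} T. Chinburg, G. Pappas, and M. J. Taylor, \emph{$K_1$ of a $p$-adic group ring II. The determinantal kernel $SK_1$}, arXiv:1303.5337.

\bibitem[CHKK]{CHKK} H. Chu, S.-J. Hu, M. Kang, and B. Kunyavskii, \emph{Noether's problem and the unramified Brauer group for groups of order 64}, Int. Math. Res. Not. (2010).

\bibitem[DKNP]{DKNP} E. Dotto, A. Krause, T. Nikolaus, and I. Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, arXiv:2002.01538.

\bibitem[Ha]{Ha} M. Hazewinkel, \emph{Operations in the $K$-theory of endomorphisms}, J. Algebra 84 (1983).

\bibitem[HKK]{HKK} A. Hoshi, M. Kang, and B. Kunyavskii, \emph{Noether's problem and unramified Brauer groups}, Asian J. Math. 17 (2013).

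\bibitem[KMN]{KMN} A. Krause, J. McCandless, and T. Nikolaus, \emph{Polygonic spectra and TR with coefficients}, preprint, 2023.

\bibitem[LM]{LM} A. Lindenstrauss and R. McCarthy, \emph{On the Taylor tower of relative $K$-theory}, Geom. Topol. 16 (2012).

\bibitem[L\"u1]{Lu1} W. L\"uck, \emph{The universal functorial Lefschetz invariant}, Fund. Math. 161 (1999).

\bibitem[L\"u2]{Lu2} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[MP]{MP} C. Malkiewich and K. Ponto, \emph{Periodic points and topological restriction homology}, arXiv:1811.12871.

\bibitem[Ol]{Ol} R. Oliver, \emph{Whitehead groups of finite groups}, Cambridge University Press, 1988.

\bibitem[Ra]{Ra} A. Ranicki, \emph{High-dimensional knot theory}, Springer, 1998.

\bibitem[Se]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

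\bibitem[Sh1]{Sh1} D. Sheiham, \emph{Non-commutative characteristic polynomials and Cohn localization}, arXiv:math/0104158.

\bibitem[Sh2]{Sh2} D. Sheiham, \emph{Whitehead groups of localizations and the endomorphism class group}, J. Algebra 270 (2003).

\bibitem[Sw]{Sw} R. G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. 71 (1960), 552--578.

\bibitem[We1]{We1} C. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981.

\bibitem[We2]{We2} C. Weibel, \emph{The $K$-book}, American Mathematical Society, 2013.

\bibitem[Wi]{Wi} M. Witte, \emph{Unit $L$-functions for \'etale sheaves of modules over noncommutative rings}, arXiv:1309.2493.

\end{thebibliography}

\end{document}
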